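\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pgL}{\mathcal{L}_p}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Zeta functions and finite matrices on conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Rowlett, Su\'arez-Serrato and Tapie on weighted zeta functions of negatively curved conformally compact manifolds. We first count closed geodesics exactly by means of a smooth cut-off on a cross-section. A telescoping sum then turns the reciprocal of the zeta function, up to a non-vanishing factor, into the determinant of a finite matrix. The meromorphic extension and the behavior on the critical line follow, without Markov partitions or transfer operators. Finally, we show on a hyperbolic surface that the width of the extension cannot be increased.
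\end{abstract}
\maketitle

\section{Introduction}
\emph{Conformally compact} manifolds, which go back to C. Fefferman and C. R. Graham \cite{fg}, carry complete metrics that blow up at the boundary like the metric of the Poincar\'e ball. When the curvature is negative, their closed geodesics lie in a compact hyperbolic set of the geodesic flow and can be counted with a zeta function.

Let $\pgL$ denote the set of primitive closed orbits of this flow and $\Omega$ its non-wandering set. Given a H\"older potential $W:\Omega\to\R$ with pressure $\wp(W)$, put $U(\gamma)=\int_\gamma W$ and
$$Z_U(s)=\exp\sum_{\gamma\in\pgL}\sum_{k\geq1}\frac1k\,e^{kU(\gamma)-ks\,l(\gamma)},$$
where $l(\gamma)$ is the length of $\gamma$. The length spectrum is \emph{non-arithmetic} if it generates a dense subgroup of $\R$. Our purpose is to give a simple proof of the following result, Theorem 1.2 of Rowlett, Su\'arez-Serrato and Tapie \cite{rst}.

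\begin{theorem}\label{th:main}
Let $(M,g)$ be conformally compact, with $-b^2\leq K_g\leq-a^2<0$. Suppose that $\pi_1(M)$ is not Abelian and that the length spectrum is non-arithmetic. Let $\lambda$ be the expansion factor of the flow on $\Omega$, and let $W$ be $\alpha$-H\"older, $0<\alpha\leq1$.
\begin{enumerate}
\item The series defining $Z_U$ converges absolutely for $\Re s>\wp(W)$.
\item $Z_U$ continues meromorphically, without zeros, to $\Re s>\wp(W)-\lambda\alpha/2$.
\item $Z_U$ has a simple pole at $\wp(W)$, and no other pole in some open neighborhood of $\{\Re s\geq\wp(W)\}$.
\end{enumerate}
\end{theorem}

In \cite{rst} the absence of zeros is asserted only near $\{\Re s\geq\wp(W)\}$. The theorem there also states that the extension is optimal in general, with a reference to Pollicott's examples of Axiom A flows \cite{pol}. We prove this in the following precise form, with examples that satisfy the geometric hypotheses.

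\begin{theorem}\label{th:sharp}
There is a hyperbolic surface satisfying the hypotheses of Theorem \ref{th:main}, with $\lambda=1$, which has the following property. For every $\alpha\in(0,1]$ and $\epsilon>0$, there is an $\alpha$-H\"older potential $W$ such that $Z_U$ has no meromorphic continuation to $\Re s>\wp(W)-\alpha/2-\epsilon$.
\end{theorem}

The proof in \cite{rst} is a reduction to a theorem of Haydn \cite{hay}, which continues work of Ruelle, Parry and Pollicott \cite{ru76,pp83,pol}; see \cite{pp90} for a full account. That route begins with Bowen's Markov sections, and corrects the resulting overcount of orbits with auxiliary subshifts \cite{bow73,man}. It then passes to a one-sided shift, bounds the essential spectrum of complex transfer operators, and compares their eigenvalues with sums over periodic points. On the critical line it uses the complex Ruelle--Perron--Frobenius theorem and Dal'bo's mixing criterion \cite{dal}. The later methods of \cite{glp,dz,dg} reach the whole plane, but they require smooth data.

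We need none of these steps. In \S2 we check that $\Omega$ is compact. In \S3 we take a cut-off function $\chi$ on a cross-section, and mark each crossing of an orbit with probability $\chi$. The marked orbits are coded by a single subshift of finite type. Since probabilities add up to one, every closed geodesic is counted exactly once. In \S4 we expand the weight in a telescoping sum of terms of finite range, and cut each sequence at the sites which no long-range term covers. This gives
$$Z_U(s)^{-1}=e^{-H(s)}\det\bigl(I-A(s)\bigr)$$
with a holomorphic function $H$ and a \emph{finite} holomorphic matrix $A$. The matrix is non-negative at $\wp(W)$, so the ordinary Perron--Frobenius theorem suffices for (3). From dynamics we use only shadowing, transitivity and the variational principle. Theorem \ref{th:sharp} is proved in \S5.

Several of these ideas have antecedents. Coding by pseudo-orbits is the first step of Bowen's construction in \cite{bow75}. Smooth cut-offs replace Markov partitions in the work of Kitaev \cite{kit} and Baladi--Tsujii \cite{bt}, and Ruelle \cite{ru90} allows H\"older weights which vanish. The telescoping and cutting are adapted from regenerative constructions for Gibbs states and chains with long memory \cite{lal,ber,cff}, and are close to the cluster expansion of \cite{co}. Hofbauer--Keller \cite{hk} and Buzzi \cite{buz} split off finite determinants from zeta functions of countable graphs. Weights that depend on the length of a run, as in \S5, come from Gallavotti \cite{gal} and Pollicott \cite{pol}.

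\section{Conformally compact manifolds}

\begin{defn}
Let $M$ be the interior of a compact manifold with boundary $\bar M$. A metric $g$ on $M$ is \emph{conformally compact} if $g=x^{-2}\bar g$, where $\bar g$ is a smooth metric on $\bar M$ and $x$ is a smooth function on $\bar M$, positive on $M$, with $x=0$ and $dx\neq0$ on $\partial M$.
\end{defn}

Let $\Phi_t$ be the geodesic flow on the unit tangent bundle $SM$. Conformal compactness enters only through the next statement.

\begin{prop}\label{prop:compact}
The non-wandering set $\Omega$ of a conformally compact manifold is compact.
\end{prop}
\begin{proof}
The formula for a conformal change of metric gives
$$\Hess_g(1/x)=x^{-3}\bigl(|dx|_{\bar g}^2\,\bar g-x\Hess_{\bar g}x\bigr),$$
which is positive definite on some collar $\{x<x_0\}$. So $1/x$ has no local maximum along a geodesic inside the collar. Let $v$ be based in the collar. By strict convexity, and after reversing time if necessary, $1/x$ is larger at some $\Phi_tv$, $t>0$, than at $v$. The same holds for all vectors near $v$, and along their orbits $1/x$ can never again fall below its value at time $t$. Hence $v$ is wandering, and the closed set $\Omega$ lies over $\{x\geq x_0\}$.
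\end{proof}

From now on $(M,g)$ and $W$ are as in Theorem \ref{th:main}. Write $M=\tilde M/\Gamma$, and let $\tilde\Omega\subset S\tilde M$ be the preimage of $\Omega$. There are at least two geometrically distinct closed geodesics, so $\Gamma$ is non-elementary. In particular it fixes no point at infinity.

\section{The geodesic flow}
We use the Sasaki distance, for which $d(v,\Phi_tv)=|t|$ in $S\tilde M$. The letter $C$ denotes constants which may change from line to line. The \emph{expansion factor} $\lambda$ is a rate for which the stable and unstable bundles over $\Omega$ satisfy
$$\|d\Phi_t|_{E^s}\|\leq Ce^{-\lambda t},\qquad\|d\Phi_{-t}|_{E^u}\|\leq Ce^{-\lambda t}\qquad(t\geq0).$$
(In \cite{rst} one has $C=1$; any constant will do.) We shall use three classical facts.

\begin{itemize}
\item[(F1)] Two distinct points at infinity of $\tilde M$ are joined by a unique geodesic. Two orbits with a common endpoint are asymptotic there, after a shift of time. If two geodesic segments of length at least $1$ have $\epsilon$-close endpoints, with $\epsilon$ small, their tangent vectors stay $C\epsilon$-close. See \cite{eo}.
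\item[(F2)] $\tilde\Omega$ consists of the orbits with both endpoints in the limit set of $\Gamma$, and the flow on $\Omega$ is topologically transitive. See \cite{e72,e73}.
\item[(F3)] (Shadowing.) Given $\tau,\delta>0$, there is $\delta'>0$ with the following property. If $v_i\in\tilde\Omega$, $\tau_i\geq\tau$ and $d(\Phi_{\tau_i}v_i,v_{i+1})<\delta'$ for all $i\in\Z$, then there are $v\in\tilde\Omega$ and times $t_i$ with $d(\Phi_{t_i}v,v_i)<\delta$ and $|t_{i+1}-t_i-\tau_i|<\delta$. If the data are periodic modulo $\Gamma$, so is the orbit of $v$. See \cite{bow72,fh}.
\end{itemize}

Fix a number $\mu\in(0,\lambda)$. The following estimate is standard; we prove it because the rate matters.

\begin{lemma}\label{lem:close}
There is $\epsilon>0$ such that, if $v,v'\in\tilde\Omega$ and $d(\Phi_tv,\Phi_tv')\leq\epsilon$ for $|t|\leq T$, then the orbit of $v'$ passes within $Ce^{-\mu T}$ of $v$.
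\end{lemma}
\begin{proof}
Fix a large $\tau$. For $|k\tau|\leq T$, let $\xi_k\in E^s\oplus E^u$ be the small vector at $\Phi_{k\tau}v$ such that $\exp\xi_k$ lies on the orbit of $v'$. Then $\xi_{k\pm1}=d\Phi_{\pm\tau}\xi_k+O(|\xi_k|^2)$, uniformly since $\Omega$ is compact. Put $\|\xi\|=\max(|\xi^s|,|\xi^u|)$, and estimate $\xi_k^s$ from $\xi_{k-1}$ and $\xi_k^u$ from $\xi_{k+1}$. For $\tau$ large and then $\epsilon$ small, this gives
$$\|\xi_k\|\leq e^{-\mu\tau}\max(\|\xi_{k-1}\|,\|\xi_{k+1}\|).$$
Iterate, starting from $k=0$.
\end{proof}

\subsection{Marked orbits}
Our cross-section is not required to have any Markov property.

\begin{lemma}\label{lem:section}
There are finitely many disjoint, arbitrarily small, closed discs of codimension one in $SM$, transverse to the flow, and a smooth function $\chi$ from their union to $[0,1]$, such that
\begin{enumerate}
\item an orbit in $S\tilde M$ meets each lifted disc at most once;
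\item $\chi$ vanishes near the boundaries of the discs;
\item each orbit of $\Omega$ meets $\{\chi=1\}$ in every time interval of length $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta<1/4$ be small. Cover $\Omega$ by finitely many sets $\Phi_{[0,\eta]}\Delta'$, where $\Delta'$ is compact in an open transversal disc $\Delta$ of diameter less than $\eta$, and the flow box $\Phi_{[0,\eta]}\Delta$ is embedded. Since $d(v,\Phi_tv)=|t|$, no orbit returns to a lift of $\Delta$.

Treat the boxes in turn. The orbit of $z\in\Delta'$ meets the discs already chosen at finitely many times in $[0,\eta]$. So there is a closed disc $\Delta_z\subset\Delta$ around $z$ such that $\Phi_t\Delta_z$ avoids them for an interval of times $t\in(0,\eta)$. Keep finitely many $\Delta_z$ whose interiors cover $\Delta'$, and add their images at pairwise distinct such times to the family. In the end each point of $\Omega$ is within time $\eta$ of the interior of a disc. By compactness, it is within time $2\eta$ of a fixed compact subset of these interiors. Take $\chi=1$ on that subset.
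\end{proof}

Henceforth \emph{disc} means a lift of one of these discs to $S\tilde M$. The group $\Gamma$ permutes the discs freely. We lift $\chi$ and $W$, and set $\chi=0$ off the discs. Successive crossings of discs are separated by a time at least $r_*>0$. By transversality, an orbit passing near a point of $\supp\chi$ crosses the same disc nearby, and crossing points and crossing times are Lipschitz functions of the orbit. We take the discs of diameter less than $1/4$, and so small that (F1) and Lemma \ref{lem:close} give the following.

\begin{itemize}
\item[$(*)$] If two orbits of $\tilde\Omega$ cross discs $D',D,D''$ in this order, and the first needs time at least $T$ for each of the two stages, then they cross $D$ at points within $Ce^{-\mu T}$ of each other.
\end{itemize}

\begin{defn}
Fix a large integer $L$. A sequence of discs $(D_i)_{i\in\Z}$ is \emph{admissible} if any $2L+1$ consecutive terms are crossed in order by some orbit of $\tilde\Omega$, at points of $\supp\chi$ and with time gaps at most $1$. We write $\Sigma$ for the set of admissible sequences modulo $\Gamma$, and $\theta$ for the shift. A \emph{word} is a finite piece of an admissible sequence, modulo $\Gamma$.
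\end{defn}

There are finitely many words of each length, and $\Sigma$ is a subshift of finite type.

\begin{lemma}\label{lem:code}
If $L$ is large, each admissible sequence is crossed in order, with time gaps at most $2$, by a unique orbit of $\tilde\Omega$.
\end{lemma}
\begin{proof}
Choose an orbit for $D_{i-L},\dots,D_{i+L}$ as in the definition. Let it cross $D_i$ at $v_i$ and reach $D_{i+1}$ after time $\tau_i\in[r_*,1]$. By $(*)$, $d(\Phi_{\tau_i}v_i,v_{i+1})\leq Ce^{-\mu r_*L}$. The orbit given by (F3) passes close to each $v_i\in\supp\chi$, so it crosses each $D_i$, with gaps close to $\tau_i$. Two such orbits have the same endpoints, and therefore coincide.
\end{proof}

For $\omega=(D_i)\in\Sigma$, let $v=v(\omega)$ be the point where this orbit crosses $D_0$, and let $r=r(\omega)\in[r_*,2]$ be the time it takes to reach $D_1$. Define
$$p(\omega)=\chi(v)\prod_{0<t<r}\bigl(1-\chi(\Phi_tv)\bigr),\qquad w(\omega)=p(\omega)\exp\int_0^rW(\Phi_tv)\,dt,\qquad f_s=we^{-sr}.$$
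The product has a bounded number of factors different from $1$. For a function $f$ on $\Sigma$ we write $f^{(N)}=\prod_{0\leq i<N}f\circ\theta^i$, and we put $l_N=\sum_{0\leq i<N}r\circ\theta^i$.

A \emph{marking} of an orbit of $\tilde\Omega$ is a subset of its crossings. The \emph{factor} of a crossing is the value of $\chi$ if it is marked, and of $1-\chi$ if it is not. If no factor vanishes, then the marked discs form an admissible sequence, by Lemma \ref{lem:section}(3).

\begin{prop}\label{prop:count}
We have
\begin{equation}\label{eq:count}
\sum_{\gamma\in\pgL}\sum_{k\geq1}\frac1k\,e^{kU(\gamma)-ks\,l(\gamma)}=\sum_{N\geq1}\frac1N\sum_{\theta^N\omega=\omega}f_s^{(N)}(\omega).
\end{equation}
This holds in $[0,\infty]$ for real $s$, and for complex $s$ whenever either side converges absolutely.
\end{prop}
\begin{proof}
Fix $\gamma$ and $k$, and consider the crossings of $\gamma$ over the circle $\R/k\,l(\gamma)\Z$. For a subset $J$ of them, let $\Pr(J)$ be the product of all the factors when $J$ is marked. Then
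$$\sum_J\Pr(J)=\prod\bigl(\chi+(1-\chi)\bigr)=1.$$
A set $J$ with $\Pr(J)>0$, together with an origin $q\in J$, gives a point $\omega=\theta^N\omega$ with $N=|J|$ and
$$f_s^{(N)}(\omega)=\Pr(J)\,e^{kU(\gamma)-ks\,l(\gamma)}.$$
Conversely, if $\theta^N\omega=\omega$, the orbit of $v(\omega)$ closes up at time $l_N(\omega)$, by the uniqueness in Lemma \ref{lem:code}. So each non-zero term on the right of \eqref{eq:count} comes from one pair $(\gamma,k)$, and from exactly $k$ pairs $(J,q)$, which differ by rotations through multiples of $l(\gamma)$. The $|J|$ choices of $q$ cancel the factor $1/N$, and the total coefficient of $e^{kU(\gamma)-ks\,l(\gamma)}$ is $\frac1k\sum_J\Pr(J)=\frac1k$.
\end{proof}

We measure the dependence of $r$ and $w$ on distant discs in terms of length. Let $\dist(D,D')$ be the distance between the projections of two discs to $\tilde M$. For an integer $n\geq1$, the \emph{window} $I_n(\omega)$ is the interval of integers $[-j,k]$, where $j,k\geq1$ are least such that $\dist(D_0,D_{-j})\geq n$ and $\dist(D_0,D_k)\geq n$. The windows increase with $n$.

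\begin{lemma}\label{lem:window}
We have $\sum_{i\in I_n(\omega)}r(\theta^i\omega)\leq2n+8$. If $\omega'$ agrees with $\omega$ on $I_n(\omega)$, then $I_n(\omega')=I_n(\omega)$ and
$$|r(\omega)-r(\omega')|+|w(\omega)-w(\omega')|\leq Ce^{-\alpha\mu n}.$$
\end{lemma}
\begin{proof}
The time between crossings of $D$ and $D'$ lies between $\dist(D,D')$ and $\dist(D,D')+1$. The first claim follows from the minimality of $j,k$ and from $r\leq2$. The equality of windows is immediate, and $d(v(\omega),v(\omega'))\leq Ce^{-\mu n}$ by $(*)$. Once $D_0$ and $D_1$ are fixed, $r$ is a Lipschitz function of $v$. So is $p$, because a crossing can appear or disappear only at the boundary of a disc, near which $\chi=0$. Hence $w$ is an $\alpha$-H\"older function of $v$.
\end{proof}

\subsection{The pressure}
The pressure $\wp=\wp(W)$ is the supremum of $h_\nu(\Phi_1)+\int W\,d\nu$ over the flow-invariant probability measures $\nu$ on $\Omega$. A set $Y\subset\Omega$ is \emph{$(T,\delta)$-separated} if the orbits of any two of its points are at least $\delta$ apart at some time in $[0,T]$. Let $Q(T,\delta)$ be the supremum of $\sum_{v\in Y}\exp\int_0^TW(\Phi_tv)\,dt$ over such sets. The variational principle \cite{br,wal} states that
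$$\limsup_{T\to\infty}\frac1T\log Q(T,\delta)\ \text{ increases to }\ \wp\ \text{ as }\delta\downarrow0.$$
For a bounded function $f\geq0$ on $\Sigma$, put
$$S_N(f)=\sum_{\text{words }(D_0,\dots,D_N)}\ \sup f^{(N)}(\omega),$$
the supremum being over the sequences $\omega$ which extend the word.

\begin{prop}\label{prop:pressure}
If $\sigma>\wp$, then $\sum_NS_N(f_\sigma+\eta)<\infty$ for some $\eta>0$. If $\sigma<\wp$, then the series \eqref{eq:count} diverges at $s=\sigma$.
\end{prop}
\begin{proof}
Let $\sigma>\wp$. Since $S_{N+N'}\leq S_NS_{N'}$ and $S_N(f_\sigma+\eta)$ is continuous in $\eta$, it suffices to show that $S_N(f_\sigma)\to0$. Fix a small $\delta$ and a maximal $(T,\delta)$-separated set $Y_T$ for each integer $T$. For each word with a non-zero supremum, choose an $\omega$ attaining at least half of it. Put $v=v(\omega)$ and $T=\lceil l_N(\omega)\rceil\geq r_*N$, and choose $v_0\in Y_T$ whose orbit is $\delta$-close to that of $v$ during $[0,T]$.

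Consider the words attached to one pair $(T,v_0)$, lifted so as to follow a fixed lift of $v_0$. Let $\cJ$ be the set of discs crossed by $v_0$ during $[1,T-2]$, and let $J\subset\cJ$ consist of those in the word. The discs $D_0,\dots,D_{N-1}$ are crossed by $v$ in $\supp\chi$, so those crossed during $[2,T-3]$ belong to $\cJ$ and are crossed by $v_0$ in the same order. Thus $J$ determines the word, up to a bounded number of choices at its two ends.

Let $\chi_D(v)$ be the value of $\chi$ where the orbit of $v$ crosses $D$, or $0$ if it misses $D$. For $D\in\cJ$, such a crossing can only occur at a time in $(0,l_N(\omega))$, and $|\chi_D(v)-\chi_D(v_0)|\leq C\delta$. Therefore
$$p^{(N)}(\omega)\leq\prod_{D\in J}\bigl(\chi_D(v_0)+C\delta\bigr)\prod_{D\in\cJ\setminus J}\bigl(1-\chi_D(v_0)+C\delta\bigr).$$
The sum of the right side over all $J$ is $(1+2C\delta)^{|\cJ|}$, and $|\cJ|\leq T/r_*$. The integrals of $W$ along $v$ and $v_0$ over $[0,T]$ differ by at most $C\delta^\alpha T$. So, with $C$ independent of $\delta$,
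$$S_N(f_\sigma)\leq C\sum_{T\geq r_*N}e^{(C\delta^\alpha-\sigma)T}Q(T,\delta).$$
For small $\delta$ this is the tail of a convergent series.

Now let $\sigma<\wp$. By transitivity and compactness, an orbit segment in $\Omega$ of length $T\geq1$ can be completed to a periodic pseudo-orbit, with jumps below any prescribed size, by one further segment whose length is at least $1$ and bounded independently of $T$. By (F3) and (F1), each point of a $(T,3\delta)$-separated set is thus followed within $\delta$, during $[0,T]$, by a point of a closed geodesic $k\gamma$ of length in $[T,T+C_\delta]$. These new points are $(T,\delta)$-separated. So at most $C_\delta T$ of them lie on one $\gamma$, and also $k\leq C_\delta T$. The left side of \eqref{eq:count} is therefore at least
$$C_\delta^{-1}\,T^{-2}\,e^{-(\sigma+C\delta^\alpha)T}Q(T,3\delta),$$
which is unbounded in $T$ when $\delta$ is small.
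\end{proof}

\section{Zeta functions and finite determinants}
Subtracting a constant from $W$ translates both $Z_U$ and $\wp$, so in this section we may assume that $\wp<0$. Choose
$$0<\kappa<\alpha\mu/2,\qquad\wp<\sigma_1<\min(0,\wp+\kappa),\qquad B>|\wp|,$$
and let $V=\{s:\Re s>\sigma_1-\kappa,\ |s|<B\}$. This convex open set contains $\wp$ and $\sigma_1$.

For $n\geq1$, let $w_n(\omega)$ and $r_n(\omega)$ be the infima of $w$ and $r$ over the sequences which agree with $\omega$ on $I_n(\omega)$, and put $f_{s,n}=w_ne^{-sr_n}$. For a large integer $m$, write
$$f_s=\sum_{n\geq m}h_n,\qquad h_m=f_{s,m},\qquad h_n=f_{s,n}-f_{s,n-1}\quad(n>m).$$
Each $h_n(\omega)$ is entire in $s$ and depends only on the discs in $I_n(\omega)$. By Lemma \ref{lem:window}, with $C$ independent of $m$ and of $s\in V$,
\begin{equation}\label{eq:small}
|h_m-f_s|\leq Ce^{-\alpha\mu m},\qquad|h_n|\leq Ce^{-\alpha\mu n}\quad(n>m).
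\end{equation}
Both $w_n\geq0$ and $r_n\geq r_*$ are non-decreasing in $n$. For real $s<0$, so are $f_{s,n}$ and $(r_n-r_*)f_{s,n}$. Hence
\begin{equation}\label{eq:positive}
h_n\geq0\quad\text{and}\quad-\partial_sh_n\geq r_*h_n\qquad(s<0).
\end{equation}

To expand the product $f_s^{(N)}(\omega)$ is to choose a \emph{label} $n_i\geq m$ at each site $i$. The resulting \emph{weight} is $\prod_{0\leq i<N}h_{n_i}(\theta^i\omega)$. When $n_i>m$, we call $i+I_{n_i}(\theta^i\omega)$ a \emph{long window}. A site which lies in no long window is a \emph{cut}. Fix $R\geq L$ such that $I_m(\omega)\subset[-R,R]$ for all $\omega$. The next definition describes what lies between two consecutive cuts.

\begin{defn}
A \emph{state} is a word of $2R+1$ discs. A \emph{block} of length $N\geq1$ is a word $(D_{-R},\dots,D_{N+R})$ with labels $n_0,\dots,n_{N-1}$, whose long windows have union exactly $\{1,\dots,N-1\}$. It leads from the state centered at $0$ to the state centered at $N$.
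\end{defn}

The windows and the weight of a block do not depend on how its word is extended to a sequence. Let $A(s)$ be the finite matrix, indexed by states, whose $(y,y')$ entry is the total weight of the blocks from $y$ to $y'$. In the expansion of the right side of \eqref{eq:count}, continue the labels $N$-periodically, and let $H(s)$ be the sum of the terms which have no cut.

\begin{prop}\label{prop:det}
For all sufficiently large $m$, the series $A(s)$ and $H(s)$ converge absolutely and uniformly on $V$. For $s\in V$ with $\Re s>\wp$,
\begin{equation}\label{eq:det}
Z_U(s)^{-1}=e^{-H(s)}\det\bigl(I-A(s)\bigr).
\end{equation}
Moreover, $A(\wp)$ is a non-negative matrix of spectral radius $1$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:pressure}, there is $\eta>0$ such that $F=f_{\sigma_1}+\eta$ satisfies $\sum_NS_N(F)<\infty$. On $V$ we have $|f_s|\leq e^{\kappa r}f_{\sigma_1}$. Since $2\kappa<\alpha\mu$, it follows from \eqref{eq:small} that for large $m$
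\begin{equation}\label{eq:major}
\sup_{s\in V}|h_m|+\sum_{n>m}e^{\kappa(2n+8)}\sup_{s\in V}|h_n|\leq e^{\kappa r}F\qquad\text{on }\Sigma.
\end{equation}
In a block of length $N$, the long windows cover the sites $1,\dots,N-1$. In a periodic term without cuts, they cover all sites modulo $N$. In both cases Lemma \ref{lem:window} gives
\begin{equation}\label{eq:cover}
1\leq e^{2\kappa-\kappa l_N(\omega)}\prod_{0\leq i<N,\ n_i>m}e^{\kappa(2n_i+8)}.
\end{equation}
Multiply the absolute value of the weight by the right side of \eqref{eq:cover}, and sum over all labels using \eqref{eq:major}. The result is at most $e^{2\kappa}F^{(N)}(\omega)$. A word $(D_0,\dots,D_N)$ has boundedly many extensions by $R$ discs on each side, and at most one $N$-periodic extension. So both series are dominated by a constant times $\sum_NS_N(F)$. This proves the first claim.

A periodic term with $k\geq1$ cuts per period, one of them at $0$, splits at its cuts into a closed path of $k$ blocks. Conversely, the blocks of a closed path glue along their common states to a unique such term; the sequence is admissible because $R\geq L$. By shift invariance, among the terms of period $N$ with $k$ cuts, those with a cut at $0$ carry the fraction $k/N$ of the total weight. Thus the series \eqref{eq:count} equals
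\begin{equation}\label{eq:trace}
H(s)+\sum_{k\geq1}\frac1k\tr A(s)^k.
\end{equation}
For $s\in V$ with $\Re s>\sigma_1$, this rearrangement is absolutely convergent, since then $\sum_n|h_n|\leq F$ for large $m$. For real $s<0$ in $V$, it is valid in $[0,\infty]$ by \eqref{eq:positive}.

Whenever $\sum_k|\tr A^k|/k<\infty$, the identity $\det(I-zA)=\exp(-\sum_kz^k\tr A^k/k)$ extends from small $z$ to $|z|\leq1$. This gives \eqref{eq:det} for $\Re s>\sigma_1$, and hence for $\Re s>\wp$ by analytic continuation. It also shows that, for real $s<0$ in $V$, the sum \eqref{eq:trace} is finite if and only if $A(s)$ has spectral radius less than $1$. By Proposition \ref{prop:pressure}, this happens for $s>\wp$ and fails for $s<\wp$. The last claim follows by continuity.
\end{proof}

Call a path of blocks \emph{positive} if its weight at $s=\wp$ is positive.

\begin{lemma}\label{lem:irred}
If each of the states $y,y'$ lies on a positive closed path, then a positive path leads from $y$ to $y'$.
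\end{lemma}
\begin{proof}
The two closed paths give labelled periodic sequences, and hence marked orbits $c,c'$ in $\tilde\Omega$. Since $h_n\leq f_\wp$, all their factors are positive, and by periodicity they are bounded away from $0$. Translate $c'$ by an element of $\Gamma$ so that $c'(+\infty)\neq c(-\infty)$. By (F1) and (F2), some orbit $c''$ of $\tilde\Omega$ is asymptotic to $c$ in the past and to $c'$ in the future. Mark it like $c$ in the far past, like $c'$ in the far future, and at the crossings with $\chi\geq1/2$ in between. Its factors are again bounded away from $0$.

We obtain a sequence $\omega\in\Sigma$ with $\inf_iw(\theta^i\omega)>0$. So there is $n_*\geq m$ with $w_{n_*}(\theta^i\omega)>0$ for all $i$, and each site has a label $n_i\leq n_*$ with $h_{n_i}(\theta^i\omega)>0$. Far to the left and far to the right, use instead the labels of the two closed paths. All windows then have bounded size, so the sufficiently distant cuts of the two periodic sequences remain cuts, with the same states. The blocks between a cut with state $y$ on the left and a cut with state $y'$ on the right form a positive path.
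\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The inner sum on the right of \eqref{eq:count} is dominated by $S_N(f_{\Re s})$, so (1) follows from Proposition \ref{prop:pressure}. By \eqref{eq:det}, $1/Z_U$ extends holomorphically to $V$. As $\mu\uparrow\lambda$, $\kappa\uparrow\lambda\alpha/2$, $\sigma_1\downarrow\wp$ and $B\to\infty$, the sets $V$ exhaust the half-plane $\Re s>\wp-\lambda\alpha/2$. This proves (2). Since poles are isolated, it remains to examine the line $\Re s=\wp$.

\medskip
\emph{The pole at $\wp$.} By Lemma \ref{lem:irred}, the matrix $A(\wp)$ has a block triangular form in which one diagonal block is irreducible and the others are zero. By the Perron--Frobenius theorem, $1$ is an algebraically simple eigenvalue, with non-negative left and right eigenvectors $u_-,u_+$ normalized by $u_-u_+=1$. By \eqref{eq:positive}, the derivative of this eigenvalue with respect to $s$ is
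$$u_-A'(\wp)u_+\leq-r_*\,u_-A(\wp)u_+=-r_*<0.$$
So $\det(I-A(s))$ has a simple zero at $\wp$.

\medskip
\emph{The rest of the line.} We use the positivity of $1-\cos$, as in the classical proofs of the prime number theorem. Suppose that $\wp+it$ is a pole, with $t\neq0$. By non-arithmeticity there is $\gamma_0\in\pgL$ with $t\,l(\gamma_0)\notin2\pi\Z$. Mark all its crossings with $\chi>0$. If $m$ is chosen large enough, then $w_m>0$ along the resulting sequence. The constant label $m$ then turns $\gamma_0$ into a positive closed path $P_0$, based at some state $y$.

For a closed path $P$, let $|P|$ be its number of blocks, $\wt(P)$ its weight at $\wp$, and $l(P)$ the length $l_N$ of its periodic sequence. Since the pole at $\wp$ is simple, $\log Z_U(\sigma)-\log|Z_U(\sigma+it)|$ is bounded above as $\sigma\downarrow\wp$. By \eqref{eq:count}, this difference is the sum of the non-negative terms $\frac1Nf_\sigma^{(N)}(1-\cos tl_N)$. Let $\sigma\downarrow\wp$, expand $f_\wp^{(N)}$, and discard the terms without cuts. We obtain
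\begin{equation}\label{eq:cos}
\sum_P\frac{\wt(P)}{|P|}\bigl(1-\cos t\,l(P)\bigr)<\infty.
\end{equation}
On the other hand, by the Perron--Frobenius theorem $(A(\wp)^k)_{yy}$ has a positive limit along an arithmetic progression of $k$. Hence
\begin{equation}\label{eq:div}
\sum_{P\text{ based at }y}\frac{\wt(P)}{|P|}=\sum_{k\geq1}\frac{(A(\wp)^k)_{yy}}k=\infty.
\end{equation}

For $P$ based at $y$, put $P'=P_0^jPP_0^j$ and $P''=P'P_0$. Their periodic sequences agree on the sites of $P'$ and on at least $j$ further sites on each side. The additional copy of $P_0$ has $j$ copies of $P_0$ on each side. By Lemma \ref{lem:window}, changing a sequence outside $[-i,i]$ changes $r$ by an amount exponentially small in $i$. Summing over the sites, we find that
$$l(P'')-l(P')\longrightarrow l(\gamma_0)\quad\text{as }j\to\infty,\text{ uniformly in }P.$$
For a large fixed $j$, the sum $(1-\cos t\,l(P'))+(1-\cos t\,l(P''))$ is therefore bounded away from $0$. The maps $P\mapsto P'$ and $P\mapsto P''$ are injective, multiply $\wt$ by positive constants, and increase $|P|$ by constants. So \eqref{eq:div} contradicts \eqref{eq:cos}. This proves (3). \qed

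\section{Optimality of the extension}
In the upper half-plane, let $G_0(z)=e^{-2}z$, and let $\varrho(z)=(1+z)/(1-z)$, a rotation of order four about $i$. For $j\in\Z/4\Z$, put $G_j=\varrho^jG_0\varrho^{-j}$ and $B_j=\varrho^jB_0$, where $B_0=\{z\in\mathbb C:|z|<e^{-1}\}$. The $B_j$ have disjoint closures, $G_{j+2}=G_j^{-1}$, and $G_j$ maps the exterior of $B_{j+2}$ onto $B_j$. So $G_0$ and $G_1$ generate a Schottky group. The quotient surface $M$ has funnel ends and is conformally compact, and $\lambda=1$.

The length $\ell_n$ of $G_0^nG_1$ satisfies $\cosh(\ell_n/2)=\cosh1\cosh n$. Thus $\ell_n-2n$ converges without being eventually constant. Since $G_0$ has length $2$, the length spectrum is non-arithmetic.

We recall the standard description of such a surface \cite{ru76,glz}. Closed geodesics correspond to cyclic words in $\Z/4\Z$ in which $j$ and $j+2$ are never adjacent. An adjacent pair $jk$ corresponds to a \emph{passage} through the fundamental domain, from $\partial B_{j+2}$ to $\partial B_k$. All passages are longer than some $\ell>0$, and passages $00$ have length at least $2$. On four copies of the Bergman space of $B_0$, define
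$$(\sL_su)_k=\sum_{j\neq k+2}(\psi_{jk}')^s\,u_j\circ\psi_{jk},\qquad\psi_{jk}=\varrho^{-j}G_j\varrho^k.$$
Each summand is a trace class operator, entire in $s$. The product of the summands along the cyclic word of a closed geodesic of length $l$ has trace $e^{-sl}/(1-e^{-l})$.

\subsection{Proof of Theorem \ref{th:sharp}}
Let $\beta>0$ be large. Put $q_n=e^{2\beta n}(1+e^{-\alpha n})$ for $n\in\{2,4,8,\dots\}$, and $q_n=e^{2\beta n}$ for all other $n\geq0$. A \emph{run} is a maximal string of passages $00$. Let $\gamma_0$ be the closed geodesic of $G_0$.

\medskip
\emph{The potential.} Let $X\subset\Omega$ be the compact cross-section of vectors at which a passage begins. The type of that passage is locally constant on $X$. Set $\phi_1=2\beta$ where the type is $00$, and $\phi_1=0$ elsewhere. Set $\phi_2(v)=\log(1+e^{-\alpha n})$ if $v$ divides a run of $n\in\{2,4,8,\dots\}$ passages into two equal halves, and $\phi_2=0$ elsewhere.

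Such a run stays at bounded distance from the axis of $G_0$. Together with its two neighboring passages, it therefore occupies times $|t|\leq n+C$. Since $\Phi_t$ is $e^{|t|}$-Lipschitz, $\phi_2$ is constant on the ball of radius $e^{-n}/C$ about $v$ in $X$. As $\phi_2(v)\leq e^{-\alpha n}$, the function $\phi_2$ is $\alpha$-H\"older.

Take a smooth function $\varphi$ of integral $1$ with support in $(0,\ell)$. Define $W(\Phi_tv)=(\phi_1+\phi_2)(v)\varphi(t)$ for $v\in X$ and $0\leq t\leq\ell$, and $W=0$ on the rest of $\Omega$. Then $W$ is $\alpha$-H\"older and $U(\gamma_0)=2\beta$. For every other $\gamma\in\pgL$, the number $e^{U(\gamma)}$ is the product of the $q_n$ over its runs.

At $s=\beta+\epsilon/2$, the closed geodesics with $k\geq1$ passages other than $00$ contribute to $\log Z_U$ at most
$$\Bigl(12\,e^{-\beta\ell}\sum_{n\geq0}2e^{-\epsilon n}\Bigr)^k.$$
For large $\beta$ this is summable in $k$. The multiples of $\gamma_0$ contribute a finite amount exactly when $s>\beta$. By Proposition \ref{prop:pressure}, $\beta\leq\wp\leq\beta+\epsilon/2$. It now suffices to show that $Z_U$ has no meromorphic continuation to a half-plane larger than $\Re s>\beta-\alpha/2$.

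\medskip
\emph{The natural boundary.} Let $\sN_s$ be the summand $j=k=0$ of $\sL_s$, and let $\sR_s=\sL_s-\sN_s$. On the $0$-th copy, $\sN_s$ multiplies $z^\nu$ by $e^{-2(s+\nu)}$. For $\Re s>\beta$, put
$$\sK_s=\sR_s\sum_{n\geq0}q_n\sN_s^n,\qquad d(s)=\det(I-\sK_s).$$
The trace of $\sK_s^k$ is a sum over cyclic words with $k$ passages other than $00$, one of which is distinguished. So for $\Re s>\wp$ we have, with absolute convergence,
$$\sum_{k\geq1}\frac{\tr\sK_s^k}k=\sum_{\gamma\in\pgL\setminus\{\gamma_0\}}\sum_{k\geq1}\frac1k\,\frac{e^{kU(\gamma)-ks\,l(\gamma)}}{1-e^{-k\,l(\gamma)}}.$$
In particular $\sK_s$ has spectral radius less than $1$ there, and
\begin{equation}\label{eq:ratio}
\bigl(1-e^{2(\beta-s)}\bigr)Z_U(s)=d(s+1)/d(s).
\end{equation}

Let $\mathbf 1$ be the constant function $1$ in the $0$-th copy, and $\Pi$ the orthogonal projection onto it. The operator $\sK_s(I-\Pi)$ is holomorphic for $\Re s>\beta-1$, while $\sK_s\Pi=\Theta(s)\sR_s\Pi$, where
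$$\Theta(s)=\sum_{n\geq0}q_ne^{-2ns}=\frac1{1-e^{2(\beta-s)}}+\sum_{j\geq1}\bigl(e^{2\beta-\alpha-2s}\bigr)^{2^j}.$$
By Hadamard's gap theorem, $\Theta$ has the natural boundary $\Re s=\beta-\alpha/2$. Since $\Pi$ has rank one, the determinant is affine in $\Theta$. That is, $d=d_0+\Theta d_1$, with $d_0$ and $d_1$ holomorphic for $\Re s>\beta-1$. For real $s>\wp$,
$$d_1(s)=-d(s)\tr\bigl((I-\sK_s)^{-1}\sR_s\Pi\bigr)=-d(s)\sum_{k\geq0}(\sK_s^k\sR_s\mathbf 1)_0(0).$$
All terms of the last sum are non-negative, because $\sN_s$ and $\sR_s$ preserve non-negativity on the real diameter of $B_0$. The term $k=1$ is positive. Hence $d_1\not\equiv0$.

If $Z_U$ continued meromorphically past the line $\Re s=\beta-\alpha/2$, then so would $d$, by \eqref{eq:ratio}. So would $\Theta=(d-d_0)/d_1$, which is impossible. \qed

\subsection{Concluding Remarks}
The factor $1/2$ has the same origin in both theorems. To know the potential at a point to within $e^{-\alpha\lambda n}$, one must know its orbit for time $n$ in each direction. The gain is therefore spread over a length $2n$, as in \eqref{eq:cover}. Theorem \ref{th:sharp} shows that, for each $\alpha$, no wider strip is valid for all potentials. It does not assert that a single potential has its natural boundary exactly on the line $\Re s=\wp(W)-\lambda\alpha/2$.

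The prime orbit theorems of \cite{rst} are deduced there from Theorem \ref{th:main} by the Tauberian argument of \cite{pp83}. That step is unchanged.

\end{document}
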